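# The density of kinks in Rule 18 tends to zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassberger (1983) and Lind (1984) conjectured that, when elementary cellular automaton 18 starts from a uniformly random configuration, its density of defects ("kinks") tends to zero, at the rate of annihilating random walks. We prove that the density tends to zero. We prove the same for Rules 126, 146 and 182. The proof shows that the kinks can destroy only a limited share of the fresh randomness reaching them. It combines this with a new extinction theorem for invariant measures of the XOR automaton whose entropy exceeds half a bit. We do not obtain the conjectured rate.

## 1. Introduction

Rule 18 is the map on $\{0,1\}^{\mathbb Z}$ given by
$$F_{18}(x)_i=(1+x_i)(x_{i-1}+x_{i+1}) \pmod 2 .$$
Call a cell in state 1 a *particle*. A *gap* is a pair of consecutive particles, and its *length* is their distance. A *kink* is a gap of odd length, that is, an occurrence of $10^{2k}1$ with $k\ge0$. Between kinks, the automaton agrees with the linear Rule 90. Kinks are never created, and they can annihilate in pairs.

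Each particle of $F_{18}(x)$ is adjacent to exactly one particle of $x$, which we call its *parent*.

### Previous results

Grassberger [3, 4] observed diffusing, annihilating kinks in Rules 18, 122, 126, 146 and 182. He and Lind [9] conjectured that in Rule 18, from a uniformly random start, the kink density tends to zero like $t^{-1/2}$. The best rigorous results known to us are the following.

- Jen [7] linearized the dynamics between collisions. She proved that a configuration with **finitely many particles** eventually has at most one kink.
- Eloranta and Nummelin [2] proved that a **single kink** in a random kink-free background performs a random walk.
- Pivato [10] proved a general random-walk theorem for a single defect between resolving subshifts of finite type.
- Hellouin de Menibus and Sablik [5] proved general theorems on the disappearance of defects, and noted that these do not cover Rule 18.
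- Kůrka [8] claimed that the kink density tends to zero, but Sabrié and Törmä [12] showed that the proof is faulty. They characterized the words with at most two kinks in the generic limit set, and left convergence to zero open.

### New results

All entropies are in bits.

**Theorem A.** *Start Rule 18 from independent cells, each equal to 1 with probability $p$, where $p>0$ and $4p^3+p^2<1$. This includes all $0<p\le0.55$, and in particular the uniform measure.*

1. *The kink density tends to $0$ as $t\to\infty$.*
2. *Almost surely, every particle has only finitely many descendants.*
3. *For $p=1/2$, the $\mu$-limit set contains no kink and has topological entropy at least $3/10$.*

At each time the spatial density of kinks is almost surely constant, by the ergodic theorem. The $\mu$-limit set is the subshift whose words are those whose probability at time $t$ does not tend to zero.

**Theorem B.** *From the uniform measure, the kink density also tends to $0$ in Rules 126, 146 and 182. Here the kinks are, respectively, the maximal constant runs of odd length, the words $10^{2k}1$, and the words $01^{2k}0$.*

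Both theorems rest on a result about the XOR automaton
$$(\Phi u)(i)=u(i)+u(i-1),\qquad u\in\mathbb F_2^{\mathbb Z}.$$
Its space-time diagrams form the compact space
$$X=\{y=(y_t)_{t\in\mathbb Z}: y_{t+1}=\Phi y_t\}.$$
The shifts $(\sigma y)_t(i)=y_t(i+1)$ and $(\tau y)_t=y_{t+1}$ act on $X$. *Invariant* and *ergodic* refer to this $\mathbb Z^2$-action. For an invariant probability measure $\nu$, let $h(\nu)\in[0,1]$ be the entropy per site of the row $y_0$.

If $y_{t+1}(i)=1$, then exactly one of $y_t(i-1)$, $y_t(i)$ equals 1. That particle is the *parent*. A particle is *immortal* if it has descendants at all later times.

**Theorem C.** *If $\nu$ is an ergodic invariant measure on $X$ with $h(\nu)>1/2$, then almost surely no particle is immortal.*

### Method

The key idea of Pivato's random-walk theorem [10, §3], which extends the approach of [2], is that a permutive medium carries fresh randomness from outside the past light cone to the defect. We apply it to a positive density of interacting defects, a situation not treated in [10].

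We follow each input symbol along a light ray through Jen's linearization. An annihilation deletes one ray, and every other ray carries its bit forward up to a predictable flip. Making a bit predictable therefore costs annihilations, and the initial kinks can pay for only so many. For Rule 18 and $p=1/2$, this leaves entropy at least $3/5$ in the linearized limit.

Positive entropy does not force an invariant measure of $\Phi$ to be uniform (see [1]), which is why Theorem C is needed. Sections 2 and 3 prove Theorem C. Sections 4 and 5 give the ray argument, and Section 6 proves Theorems A and B.

## 2. Invariant measures of the XOR automaton

This section adapts the entropy method of Rudolph [11], Host, Maass and Martínez [6], and Einsiedler [1]. We prove what we need.

Fix an invariant measure $\nu$ on $X$ and write $h=h(\nu)$. For $k\ge0$, let $\mathcal I_k$ be the sigma-field of $\sigma^{2^k}$-invariant events. Both $\sigma$ and $\tau$ map $\mathcal I_k$ onto itself.

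**Lemma 1.** *For all $k\ge0$ and $n\ge1$, we have $H(y_0\mid y_n,\mathcal I_k)=nh$. Also $H\big(y_0(0)\mid y_1(i),\,i\le0\big)=h$.*

*Proof.* Let $\mathcal J$ be $\mathcal I_k$ or the trivial sigma-field, and put $H_L=H(y_0|_{[1,L]}\mid\mathcal J)$. The increments $H_{L+1}-H_L$ are nonincreasing. Their limit is $h$, by the formula for entropy under the ergodic decomposition for $\sigma^{2^k}$.

Suppose $0\in[i,i+L]$. Then $y_0|_{[i,i+L]}$ and the pair $\big(y_0(0),\,y_1|_{[i+1,i+L]}\big)$ determine each other. By invariance,
$$H\big(y_0(0)\mid y_1|_{[i+1,i+L]},\mathcal J\big)=H_{L+1}-H_L .$$
Taking $\mathcal J$ trivial, $i=-L$ and $L\to\infty$ gives the second claim. Letting both ends of the interval go to infinity gives $H(y_0\mid y_1,\mathcal I_k)=h$, since $y_1$ and $y_0(0)$ determine $y_0$. The chain rule gives the first claim. ∎

Let $N_k=\ker\Phi^{2^k}$. This is the finite vector space of $2^k$-periodic sequences. Put $N=\bigcup_kN_k$.

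For a row $u$, let $\mu_k(u)$ be the limit, when it exists, of the empirical measures of $u$ under $\sigma^{2^k}$. By the ergodic theorem, $\mu_k=\mu_k(y_0)$ is the conditional law of $y_0$ given $\mathcal I_k$. Define the random subspace
$$\Lambda_k=\{\kappa\in N_k:\ \mu_k\text{ is invariant under }u\mapsto u+\kappa\}.$$

**Lemma 2.** *Let $n\le2^k$. Given $y_n$ and $\mathcal I_k$, the row $y_0$ is uniform on a coset of $\Lambda_k\cap\ker\Phi^n$. Moreover,*
$$\mathbb E\dim(\Lambda_k\cap\ker\Phi^n)=nh,\qquad \Lambda_{k+1}\cap N_k=\Lambda_k\quad\text{a.s.}$$

*Proof.* Condition on $\mathcal I_k$, so that $y_0$ has a law $\mu$ concentrated on $\{u:\mu_k(u)=\mu\}$. Suppose two rows $u$ and $u+\kappa$ in this set have the same image under $\Phi^n$. Then $\kappa\in N_k$, so $\mu_k(u+\kappa)$ is the translate of $\mu_k(u)$ by $\kappa$. Hence $\kappa\in\Lambda_k$.

The conditional law given $y_n$ is therefore carried by one coset of $\Lambda_k\cap\ker\Phi^n$. It is uniform there because $\mu$ is invariant under this finite group. Lemma 1 now gives the expected dimension.

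Finally, $\mu_k=\frac12(\mu_{k+1}+\sigma^{2^k}\mu_{k+1})$, so $\Lambda_{k+1}\cap N_k\subseteq\Lambda_k$. Both spaces have expected dimension $2^kh$, so they are equal almost surely. ∎

**Lemma 3.** *The conditional probability $g=\nu\big(y_0(0)=1\mid y_0(i),\,i<0\big)$ lies in $\{0,\frac12,1\}$ almost surely, and $\nu(g\in\{0,1\})=1-h$.*

*Proof.* By Lemma 2, the bit $y_0(0)$ is either fair or determined given $(y_1,\mathcal I_0)$. By Lemma 1, its conditional entropy is unchanged if we condition only on $(y_1(i))_{i\le0}$. By strict concavity of entropy, the two conditional laws agree. So $y_0(0)$ is fair or determined given $(y_1(i))_{i\le0}$.

Apply this to the diagram $z_t(i)=y_{-i}(-t)$, which also lies in $X$ and has an invariant law. We find that $y_0(0)$ is fair or determined given $(y_s(-1))_{s\ge0}$. These variables generate the same sigma-field as $(y_0(i))_{i<0}$, because $y_s(-1)$ equals $y_0(-1-s)$ plus a function of $y_0|_{[-s,-1]}$.

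This proves the first claim. The second follows from $h=H\big(y_0(0)\mid y_0(i),\,i<0\big)$. ∎

## 3. Proof of Theorem C

We choose a measure in which immortal particles are as dense as possible. We then steer their ancestral lines to compress them further. The steering uses the following lemma.

**Lemma 4.** *Let $K\subseteq\ker\Phi^n$ be a subspace of dimension $d$, and let $i$ be a particle of $\Phi^nu$. For $\kappa\in K$, let $i-D(\kappa)$ be its ancestor in the row $u+\kappa$. Then*
$$\max_{\kappa\in K}D(\kappa)\ge d,\qquad \min_{\kappa\in K}D(\kappa)\le n-d .$$

*Proof.* There are exactly $d$ indices $j\in[0,n)$ for which $K\cap\ker\Phi^{j+1}\ne K\cap\ker\Phi^j$. For each of them, some $\kappa_j\in K$ has $\Phi^j\kappa_j$ equal to the all-ones row.

Adding $\kappa_j$ to row 0 complements row $j$ and leaves all later rows unchanged. So it switches the ancestral step from row $j+1$ to row $j$ between its two possible sizes, 0 and 1. Treating the $d$ indices in decreasing order, we can prescribe all $d$ of these steps. ∎

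Let $S_n$ be the set of rows $u$ with a particle at 0 that has a descendant in $\Phi^nu$. Membership depends only on $u|_{[-n,n]}$. Hence the set $S=\bigcap_nS_n$ of rows with an immortal particle at 0 is closed.

The parent map is weakly order-preserving. The parent of an immortal particle is immortal, and every immortal particle has an immortal child. Under an invariant measure, the expected number of immortal children of the site $(0,0)$ equals the probability that a given site of row 1 is immortal. This in turn equals the probability that $(0,0)$ is immortal. Consequently:

> **(B)** Under any invariant measure, the parent map is almost surely a bijection between the immortal particles of consecutive rows.

Suppose now that $\nu$ is ergodic and $\nu(y_0\in S)>0$. We show that $h=h(\nu)\le1/2$.

### Step 1. An extremal measure

Let $\mathcal G$ be the set of subspaces of $N$, a closed subset of $\{0,1\}^N$. Put
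$$G_0(y)=\bigcup_k\Lambda_k,\qquad G_t(y)=G_0(\tau^ty),\qquad \Gamma=(G_t)_{t\in\mathbb Z}\in\mathcal G^{\mathbb Z}.$$
Let $\sigma$ act on $\Gamma$ by shifting each subspace, and $\tau$ by shifting the index $t$. The law $\pi$ of $\Gamma$ is a factor of $\nu$, so it is ergodic. By Lemma 2,
$$\mathbb E_\pi\dim(G_0\cap\ker\Phi^n)=nh\qquad(n\ge1).\tag{1}$$

Let $\mathcal C$ be the set of invariant probability measures on $X\times\mathcal G^{\mathbb Z}$ that have second marginal $\pi$ and satisfy the following condition.

> **(I)** For each $\kappa\in N$, the law of $(y_0,\Gamma)$ restricted to $\{\kappa\in G_0\}$ is invariant under $(y_0,\Gamma)\mapsto(y_0+\kappa,\Gamma)$.

The set $\{\kappa\in G_0\}$ is clopen, so $\mathcal C$ is weakly compact.

The law of $(y,\Gamma(y))$ under $\nu$ belongs to $\mathcal C$. Indeed, for all large $k$ the event $\{\kappa\in G_0\}$ equals $\{\kappa\in\Lambda_k\}$. On this event, the conditional law of $y_0$ given $\mathcal I_k$ is invariant under adding $\kappa$. By martingale convergence the same holds given $\bigvee_k\mathcal I_k$, and $\Gamma$ is measurable for that sigma-field.

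Since $S$ is closed, $P\mapsto P(y_0\in S)$ is upper semicontinuous. Choose $P\in\mathcal C$ that maximizes it, and call the maximum $\theta$. Then $\theta>0$. For the rest of the proof we work under $P$.

### Step 2. No overcrowding

Let $C_L$ be the number of immortal particles of row 0 in $[0,L)$. Let $M_L(\Gamma)$ be the largest $m$ with $P(C_L=m\mid\Gamma)>0$. We claim that
$$M_L/L\to\theta\quad\text{in }L^1.\tag{2}$$

Define a probability measure $Q_L$ by
$$\frac{dQ_L}{dP}=\frac{\mathbf 1\{C_L=M_L\}}{P(C_L=M_L\mid\Gamma)} .$$
Its second marginal is $\pi$, and its density depends only on $(y_0,\Gamma)$. If $\Phi^s\kappa=0$, then adding $\kappa$ to row $-s$ does not change row 0. Hence every translate $\sigma^i\tau^{-s}Q_L$ satisfies (I) for all $\kappa\in\ker\Phi^s$.

Put $m=\lfloor\sqrt L\rfloor$. Let $R_L$ be the average of these translates over $0\le i<L$ and $m\le s<2m$. Every weak limit point of $R_L$ is invariant and satisfies (I) for all $\kappa\in N$. So it belongs to $\mathcal C$.

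Since $Q_L\ll P$, property (B) holds under $Q_L$. Thus row $-s$ has at least $M_L-s$ immortal particles in $[0,L)$, $Q_L$-almost surely. This gives
$$R_L(y_0\in S)\ge(\mathbb EM_L-2m)/L .$$
Since $S$ is closed and $\theta$ is maximal, $\limsup_L\mathbb EM_L/L\le\theta$. But $M_L\ge C_L$ and $\mathbb EC_L=\theta L$. Therefore $(M_L-C_L)/L\to0$ in $L^1$.

By the ergodic theorem, $C_L/L$ converges almost surely and in $L^1$. Its limit is $\sigma$-invariant, and it is $\tau$-invariant by (B). It is also the limit of $M_L/L$, so it is a function of $\Gamma$. As $\pi$ is ergodic, the limit is the constant $\theta$. This proves (2). It also shows that $P(C_L=0)\to0$.

### Step 3. Ancestral lines cannot be pushed together

Let $n$ be large, and set
$$r=\lfloor\sqrt n\rfloor,\qquad L=n+r,\qquad A=[-n,r),\qquad B=A+L .$$
The intervals $A$ and $B$ are adjacent and have length $L$.

Let $i_A$ be the first particle of row $n$ in $[0,r)$, and let $i_A-D_A$ be its ancestor in row 0. If there is no such particle, put $D_A=0$. Define $i_B$ and $D_B$ in the same way from $[L,L+r)$.

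Then $D_A$ depends only on $y_0|_A$, and $D_B$ only on $y_0|_B$. Both lie in $[0,n]$, and they have the same mean $\delta_n$. Let $\mathcal E$ be the event that $i_A$ or $i_B$ does not exist. By Step 2, $P(\mathcal E)\to0$.

Define
$$U(\Gamma)=2r+\sum_j\big(M_r(\sigma^{jr}\Gamma)-\theta r\big)^+,$$
where the sum is over those $j$ with $[jr,(j+1)r)\subseteq A\cup B$. By (2), $\mathbb EU=o(n)$. Almost surely, every interval $J\subseteq A\cup B$ contains at most $\theta|J|+U$ immortal particles of row 0.

Let $C'$ be the number of immortal particles of row $n$ in $[r,L)$, so that $\mathbb EC'=\theta n$. Outside $\mathcal E$, their ancestors are distinct immortal particles in $[i_A-D_A,\,i_B-D_B]$. This interval has at most $n+2r+D_A-D_B$ sites. Hence, almost surely,
$$D_B(y_0)-D_A(y_0)\le V:=\theta^{-1}\big(\theta(n+2r)-C'+U+2n\mathbf 1_{\mathcal E}\big).$$
We have $\mathbb EV=o(n)$, and $V$ depends only on $(\Phi^ny_0,\Gamma)$.

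Put $K=G_0\cap\ker\Phi^n$. By (I), the same inequality holds almost surely after any element of $K$ is added to $y_0$, and this addition does not change $V$. Thus
$$D_B(y_0+\kappa)-D_A(y_0+\kappa)\le V\qquad\text{for all }\kappa\in K.\tag{3}$$

### Step 4. Steering one line while the other stays typical

Let
$$K_A=\{\kappa\in K:\ \text{some }\eta\in G_0\text{ has }\eta|_A=0\text{ and }\eta|_B=\kappa|_B\}.$$
The space $\{\eta|_B:\eta\in G_0,\ \eta|_A=0\}$ has codimension
$$\Delta=\dim G_0|_A+\dim G_0|_B-\dim G_0|_{A\cup B}$$
in $G_0|_B$. Therefore $\dim K_A\ge\dim K-\Delta$.

The sequence $d_L=\mathbb E\dim G_0|_{[0,L)}$ is subadditive, so $\mathbb E\Delta=2d_L-d_{2L}=o(n)$. By (1),
$$\mathbb E\dim K_A\ge hn-o(n).$$

By Lemma 4, we can choose $\kappa\in K_A$ with $D_A(y_0+\kappa)\le n-\dim K_A$. Choose also a corresponding $\eta\in G_0$. Taking the first valid choices in a fixed enumeration of $N$ makes both of them measurable functions of $(y_0|_A,\Gamma)$.

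The map $(y_0,\Gamma)\mapsto(y_0+\eta,\Gamma)$ preserves the law of $(y_0,\Gamma)$. To see this, partition according to the countably many values of $\eta$. Each piece is invariant under adding its value of $\eta$, because $\eta|_A=0$. On that piece, (I) applies.

Since $\eta|_B=\kappa|_B$, it follows that
$$\mathbb ED_B(y_0+\kappa)=\mathbb ED_B(y_0+\eta)=\delta_n .$$
Taking expectations in (3) gives
$$\delta_n-(1-h)n\le o(n).\tag{4}$$

Now define $K_B$ by exchanging $A$ and $B$. Use Lemma 4 to choose $\kappa\in K_B$, as a function of $(y_0|_B,\Gamma)$, with $D_B(y_0+\kappa)\ge\dim K_B$ whenever $i_B$ exists. The same argument gives $\mathbb ED_A(y_0+\kappa)=\delta_n$. So (3) yields
$$hn-\delta_n\le o(n).\tag{5}$$

Adding (4) and (5) gives $(2h-1)n\le o(n)$. Hence $h\le1/2$. ∎

## 4. Rule 18 as a transducer

We now put Jen's linearization [7] in transducer form. To cover Rule 146 as well, we allow gaps to carry flags. For Rule 18, the flags and the token $\mathsf e$ below can be ignored.

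A *flagged configuration* is a set of particles in $\mathbb Z$ with a leftmost element and unbounded gap lengths, in which some gaps of even length are flagged. A *cluster* is a maximal set of consecutive particles joined by unflagged gaps of length 1 or 2.

Define a map $T$ on flagged configurations as follows.

- A cluster with extreme particles $l\le r$ is replaced by a child of $l$ at $l-1$ and a child of $r$ at $r+1$. The gap between these children is unflagged.
- A gap of length $g\ge3$ thereby becomes a gap of length $g-2$. It keeps its flag if it has one.
- In a flagged gap of length 2, two children coincide. We keep one particle and take the left end of the gap as its parent.

Without flags, $T=F_{18}$, with the parent relation of Section 1. In general, the parent map is weakly order-preserving, and each parent is at distance exactly 1 from its child.

Encode the gaps from left to right by *tokens*:

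- a gap of length $2k+1$ is $\mathsf a^k\mathsf c$;
- an unflagged gap of length $2k+2$ is $\mathsf a^k\mathsf b$;
- a flagged gap of length $2k+2$ is $\mathsf a^k\mathsf e$.

The token $\mathsf c$ has *length* 1 and the others have length 2. Each token other than $\mathsf a$ ends at a particle, and the tokens $\mathsf c$ correspond to the kinks. Define the *value* of a token by
$$v(\mathsf a)=v(\mathsf e)=0,\qquad v(\mathsf b)=v(\mathsf c)=1 .$$

Consider the following transducer, started in state $E$. Each entry gives the output and the next state.

| state | input $\mathsf a$ | input $\mathsf b$ | input $\mathsf c$ | input $\mathsf e$ |
|---|---|---|---|---|
| $Z$ | $\mathsf a,\ Z$ | $\mathsf b,\ E$ | $\mathsf c,\ E$ | $\mathsf e,\ E$ |
| $E$ | $\mathsf b,\ Z$ | $\mathsf a,\ E$ | $\mathsf a,\ O$ | $\mathsf b,\ E$ |
| $O$ | $\mathsf c,\ Z$ | $\mathsf a,\ O$ | no output, $E$ | $\mathsf c,\ E$ |

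When there is no output, we say the input token is *erased*.

**Lemma 5.** *The transducer maps the code of $x$ to the code of $Tx$. Suppose an output token ends at a particle. If the state was $Z$, the parent of that particle ends the current input token. Otherwise the parent ends the preceding input token, or is the leftmost particle if there is no preceding token.*

*Proof.* At the first particle of a cluster the state is $E$. Suppose the cluster has $m$ gaps of length 2 and $k$ gaps of length 1. Reading them produces $\mathsf a^{m+\lceil k/2\rceil}$, and ends in state $E$ if $k$ is even and $O$ if $k$ is odd.

The next input is $\mathsf a$ or $\mathsf e$. It produces $\mathsf b$ if $k$ is even and $\mathsf c$ if $k$ is odd. This completes the code of a gap of length $2m+k+2$, ending at the right child of the cluster, as required.

If that input was $\mathsf e$, we are at the first particle of the next cluster, in state $E$. If it was $\mathsf a$, the state is $Z$ and the rest of the current gap is copied. This encodes a gap shorter by 2 with the same flag, ending at the left child of the next cluster. The state is then $E$ again. ∎

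The table also shows the following.

- **(T1)** If a token is not erased, its value is flipped exactly when the state is not $Z$.
- **(T2)** The next state is $Z$ exactly when the input is $\mathsf a$. An output $\mathsf e$ requires an input $\mathsf e$.
- **(T3)** Total output length minus total input length is 1 in state $O$, and 0 otherwise.

By (T1) and (T2), the values evolve by $\Phi$ away from erasures and tokens $\mathsf e$. By Lemma 5, the parent relation there is also that of $\Phi$.

## 5. Fresh randomness survives the collisions

### Sources and rays

A *source* is a finite irreducible Markov chain whose transitions are labelled by tokens, and which has a loop labelled $\mathsf a$. Parallel transitions are allowed. Its label sequence almost surely encodes a flagged configuration $x$.

Feed this sequence into a cascade of transducers, passing each token through the cascade before reading the next. The input is *level* 0. The output of the $t$-th transducer is *level* $t$, and it encodes $T^tx$. The $i$-th *ray* consists of the $i$-th input token and its successive outputs. A ray ends if its token is erased.

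The source and the first $t$ transducers together form a finite Markov chain. One fixed state of this chain is accessible from every state: go to the $\mathsf a$-loop and traverse it $t$ times, which puts every transducer in state $Z$. The same holds, with more traversals, if the chain also records a fixed number of recent outputs. Hence the frequencies below exist almost surely, are deterministic, and do not depend on the starting state.

- $\ell\in[1,2]$ is the mean length of an input token.
- $\alpha_t$ is the fraction of rays that reach level $t$. It decreases to a limit $\alpha_\infty$.
- $\rho_t$ is the number of kinks per site in $T^tx$.
- $\nu_t$ is the shift-invariant measure on $\mathbb F_2^{\mathbb Z}$ given by the word frequencies of the values at level $t$.

There are $\ell\rho_t$ tokens $\mathsf c$ per ray at level $t$. So (T3) gives $2\alpha_t-\ell\rho_t=\ell$. Therefore
$$\alpha_t=\frac{\ell(1+\rho_t)}2\ge\frac12,\qquad \alpha_1-\alpha_t\le\rho_1\alpha_t\quad(t\ge1).\tag{6}$$

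A token $\mathsf e$ at level $t$ comes from an initial gap coded by at least $t+1$ tokens. So there are at most $1/(t+1)$ of them per ray. Also $\alpha_t-\alpha_{t+1}\to0$. Hence $\nu_{t+1}-\Phi\nu_t\to0$ on every cylinder set.

Fix a weak limit point $\nu$ of the averages $\frac1m\sum_{t<m}\nu_t$. It is invariant under the shift and under $\Phi$. We identify it with its natural extension, an invariant measure on $X$.

Given the current states of the source and the first transducer, let $P_j$ be the probability that the next input token has value $j$ and is not erased by the first transducer. Call the source *$\lambda$-balanced* if
$$P_0\le\lambda P_1\quad\text{and}\quad P_1\le\lambda P_0$$
for every pair of states that can occur together.

### The entropy bound

**Proposition 6.** *If the source is $\lambda$-balanced, then almost every ergodic component $\nu'$ of $\nu$ satisfies $h(\nu')\ge1-\lambda\rho_1$.*

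*Proof.* Put $f=\lambda\rho_1$. A *predictor* looks at a fixed finite number of preceding bits, and either guesses the next bit or abstains. It scores $1$ for a correct guess, $-\lambda$ for a wrong guess, and $0$ for abstaining. Fix a predictor, and let $\Psi(u)$ be its score at site 0 of the row $u$. We first show that
$$\lim_{M\to\infty}\frac1M\sum_{j<M}\Psi(\sigma^jy_0)\le f\qquad\nu\text{-a.s.}\tag{7}$$

*The score of a ray.* Run the predictor on the values at level $t\ge1$, abstaining until enough bits are available. Just before ray $i$ enters the cascade, two things are known: the guess for the next value at level $t$, and the number $z_i$ of the first $t$ transducers that are not in state $Z$.

Let $w_i$ be the $i$-th input token. By (T1), if ray $i$ reaches level $t$, its value there is $v(w_i)+z_i \bmod 2$.

Set $\xi_i=0$ if the predictor abstains or the first transducer erases $w_i$. Otherwise, let $\xi_i$ be the score of the guess against $v(w_i)+z_i$, whether or not the ray reaches level $t$. Given the past of the source, the mean of $\xi_i$ is either $0$ or $P_j-\lambda P_{1-j}$ for some $j$. In both cases it is at most $0$.

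*Blocks of rays.* Fix $\varepsilon>0$, and choose $t_0\ge1$ with $(\lambda+f)(\alpha_{t_0}-\alpha_\infty)\le\varepsilon$. Let $t\ge t_0$. Split the rays into consecutive blocks of $L$ rays.

For one block, let $n_s$ be the number of its rays that reach level $s$. Let $W$ be the total score of its tokens at level $t$, minus $fn_t$. Each of the $n_1-n_t$ rays erased after reaching level 1 has $\xi_i\ge-\lambda$. Hence
$$
\begin{aligned}
W&\le\sum_i\xi_i+\lambda(n_1-n_t)-fn_t\\
&=\sum_i\xi_i+\big[\lambda(n_1-n_{t_0})-fn_{t_0}\big]+(\lambda+f)(n_{t_0}-n_t),
\end{aligned}
$$
where the sums are over the block. We bound the three terms on the last line.

- The first is at most a sum of $L$ martingale differences, each bounded by $1+\lambda$. Its positive part has mean at most $(1+\lambda)\sqrt L$.
- The second involves only the source and the first $t_0$ transducers. Divided by $L$, it converges in $L^1$ to $\lambda(\alpha_1-\alpha_{t_0})-f\alpha_{t_0}$, uniformly over the finitely many starting states. This limit is at most $0$ by (6).
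- The third is nonnegative, and its long-run mean over blocks is at most $\varepsilon L$.

So we can fix $L$, **independently of $t\ge t_0$**, such that the averages of $\mathbb EW^+$ over the first $J$ blocks have upper limit at most $3\varepsilon L$ as $J\to\infty$.

*Passing to the limit.* A window of $M$ consecutive tokens at level $t$ consists of the outputs of some whole blocks and at most $2L$ other tokens. Each nonempty block output lies in at most $M$ windows. The first $J$ blocks yield $(\alpha_t+o(1))LJ$ windows, and $\alpha_t\ge1/2$. Summing over these windows, taking expectations and letting $J\to\infty$ gives
$$\int\Big(\frac1M\sum_{j<M}\Psi\circ\sigma^j-f\Big)^+d\nu_t\le6\varepsilon+\frac{2L}M\qquad(t\ge t_0).$$
The integrand is continuous, so the same bound holds for $\nu$. Letting $M\to\infty$ and then $\varepsilon\to0$ proves (7).

*From scores to entropy.* There are countably many predictors. So (7) implies that almost every ergodic component $\nu'$ satisfies $\int\Psi\,d\nu'\le f$ for all of them.

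Fix such a $\nu'$, and let $g_r=\nu'(y_0(0)=1\mid y_0|_{[-r,-1]})$. Consider the predictor that guesses 1 if $g_r>3/4$, guesses 0 if $g_r<1/4$, and otherwise abstains. By martingale convergence and Lemma 3, its score converges almost surely to $\mathbf 1\{g\in\{0,1\}\}$ as $r\to\infty$. Bounded convergence gives $1-h(\nu')\le f$. ∎

### A criterion for extinction

Let $q_t$ be the upper density, per site, of the particles of $x$ that have a descendant in $T^tx$. This sequence is nonincreasing.

**Proposition 7.** *If the source is $\lambda$-balanced and $\lambda\rho_1<1/2$, then $q_t\to0$ almost surely, and $\rho_t\to0$.*

*Proof.* By Proposition 6 and Theorem C, $\nu(S)=0$. Hence $\nu(S_n)\to0$.

Fix $n$. Call a token at level $t$ *regular* if, among the $2n+1$ tokens centred on it, none is $\mathsf e$ and all their rays reach level $t+n$. The number of irregular tokens per ray is at most
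$$\varepsilon_{t,n}=(2n+1)\Big(\alpha_t-\alpha_\infty+\frac1{t+1}\Big),$$
which tends to $0$ as $t\to\infty$.

Consider a particle that ends a regular token. By (T1), (T2) and Lemma 5, its descendants over the next $n$ steps are exactly those given by $\Phi$. So it has a descendant $n$ steps later exactly when the value sequence centred on it lies in $S_n$.

Distinct initial particles with descendants at time $t+n$ give distinct particles at time $t$ with descendants at time $t+n$. There is at most one ray per site. Therefore
$$q_{t+n}\le\nu_t(S_n)+\varepsilon_{t,n}.$$
It follows that $\lim_tq_t\le\liminf_t\nu_t(S_n)\le\nu(S_n)$ for every $n$. So $q_t\to0$.

The two ends of a kink at time $t$ have positions of opposite parity. Every parent step changes parity, so their ancestors at time 0 are distinct. The ancestor map is order-preserving, so the right ends of distinct kinks have distinct ancestors. Thus $\rho_t\le q_t$. ∎

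## 6. Proofs of Theorems A and B

In each case we set the initial configuration to zero to the left of a suitable particle. At any fixed time this does not affect densities measured towards $+\infty$. By the ergodic theorem, those densities equal the corresponding probabilities in the stationary system.

### Rule 18

Put $q=1-p$, and start at the first particle at or to the right of the origin. The following cells parse uniquely into the words $00$, $01$ and $1$. These are the tokens $\mathsf a$, $\mathsf b$ and $\mathsf c$. They are independent, with probabilities $q^2$, $pq$ and $p$. This is a one-state source with $\ell=2-p$.

In states $Z$ and $E$ we have $(P_0,P_1)=(q^2,1-q^2)$. In state $O$ we have $(P_0,P_1)=(q^2,pq)$. So the source is $\lambda$-balanced with
$$\lambda=\max\Big\{\frac{1-q^2}{q^2},\ \frac qp\Big\}.$$

State $Z$ of the first transducer has stationary probability $q^2$. The stationary probability $\omega$ of state $O$ therefore satisfies $\omega=pq\,\omega+p(1-q^2-\omega)$. Hence
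$$\omega=\frac{p(1-q^2)}{1+p^2}.$$
Since $\alpha_1=1-p\omega$, equation (6) gives
$$\rho_1=\frac{p(1-2\omega)}{2-p}=\frac{pq^2(1+2p)}{(1+p^2)(2-p)} .$$
Therefore
$$\lambda\rho_1=\max\Big\{\frac{p^2(1+2p)}{1+p^2},\ \ \frac q{2-p}\cdot\frac{q^2(1+2p)}{1+p^2}\Big\}.$$

The second entry is always less than $1/2$, because $q/(2-p)<1/2$ and $q^2(1+2p)=1-3p^2+2p^3\le1$. The first entry is less than $1/2$ exactly when $4p^3+p^2<1$.

Proposition 7 now gives part 1 of Theorem A. Here $q_t$ equals the probability that the origin holds a particle with a descendant at time $t$. So $q_t\to0$ gives part 2.

For part 3, take $p=1/2$. Then
$$\lambda=3,\qquad\rho_1=\tfrac2{15},\qquad\lambda\rho_1=\tfrac25 .$$
By part 1, no kink occurs in the $\mu$-limit set. By Proposition 6, $h(\nu)\ge3/5$. So at least $2^{3m/5}$ words $w$ of length $m$ have $\nu[w]>0$.

For each such $w$, the sequence $\nu_t[w]$ does not tend to zero. The frequency of $\mathsf c$ does tend to zero. Hence the probability of the word $0w_10w_2\cdots0w_m$ at time $t$ does not tend to zero. The $\mu$-limit set thus has at least $2^{3m/5}$ words of length $2m$, which proves part 3. ∎

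### Rule 126

Put $(\partial x)_i=x_i+x_{i+1}\bmod2$, and write $u=\partial x$. Then $F_{126}(x)_i=u_{i-1}\vee u_i$. Modulo 2,
$$(u_{i-1}\vee u_i)+(u_i\vee u_{i+1})=(1+u_i)(u_{i-1}+u_{i+1}).$$
Thus $\partial F_{126}=F_{18}\partial$. The map $\partial$ preserves the uniform measure, and it takes maximal constant runs of odd length to kinks. So the claim follows from Theorem A.

### Rules 146 and 182

Rule 146 differs from Rule 18 only in sending $111$ to $1$. In what follows, a *run* is a maximal constant run.

Given $x$, form a flagged configuration $\hat x$ by keeping only the end cells of each run of ones. A run of $k\ge2$ ones leaves a gap of length $k-1$, which we flag if $k$ is odd. We claim that
$$\widehat{F_{146}x}=T\hat x.\tag{8}$$

The gaps that separate clusters of $\hat x$ are those across runs of at least two zeros or at least three ones. The map $T$ puts particles just inside both ends of these gaps.

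On the other hand, $F_{146}x$ has ones at the end cells of each run of at least two zeros, and throughout the interior of each run of $k\ge3$ ones. Each such interior is a run of length $k-2$ in $F_{146}x$, and all other runs of ones in $F_{146}x$ have length at most 2. Keeping end cells and assigning flags gives exactly $T\hat x$. This proves (8).

Now let $x$ be uniformly random, and start at the first run of ones that begins at or to the right of the origin. The run lengths are independent, and equal $k$ with probability $2^{-k}$. So the code of $\hat x$ is generated by the following source. Each triple lists a token, its probability, and the next state.

| state | position | transitions |
|---|---|---|
| 1 | first cell of a run of ones | $(\mathsf b,\frac14,1)$, $(\mathsf a,\frac14,4)$, $(\mathsf c,\frac14,3)$, $(\mathsf e,\frac18,3)$, $(\mathsf a,\frac18,2)$ |
| 2 | interior of a run of ones | $(\mathsf c,\frac12,3)$, $(\mathsf e,\frac14,3)$, $(\mathsf a,\frac14,2)$ |
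| 3 | last cell of a run of at least two ones | $(\mathsf b,\frac12,1)$, $(\mathsf a,\frac12,4)$ |
| 4 | in a run of zeros | $(\mathsf c,\frac12,1)$, $(\mathsf b,\frac14,1)$, $(\mathsf a,\frac14,4)$ |

In states 2 and 4 the previous token was $\mathsf a$, so the first transducer is in state $Z$. In states 1 and 3 it is in state $E$ or $O$. The possible pairs $(P_0,P_1)$ are therefore $(\frac12,\frac12)$, $(\frac12,\frac14)$ and $(\frac14,\frac34)$. The source is 3-balanced.

The kinks of $\hat x$ correspond to the runs of even length in $x$. Hence
$$\rho_0=2\sum_{k\ge1}2^{-2k-2}=\frac16 .$$
The path $1\to3\to1\to3$ labelled $\mathsf{cbc}$ has positive frequency, and it always causes an erasure in the first transducer. So $\alpha_1<\alpha_0$, and (6) gives $\rho_1<1/6$. Thus $3\rho_1<1/2$. By Proposition 7, the kink density of $T^t\hat x$ tends to zero.

By (8), the kinks of $F_{146}^tx$ and $T^t\hat x$ differ only inside runs of at least three ones. Those runs lie inside initial runs of length at least $2t+3$, and the density of cells in such runs tends to zero. This proves the claim for Rule 146.

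Rule 182 is obtained from Rule 146 by exchanging 0 and 1, which preserves the uniform measure. This completes the proof of Theorem B. ∎

## 7. What remains open

The proof uses compactness and gives no rate, so the $t^{-1/2}$ law in the Grassberger–Lind conjecture remains open. We also do not identify the limit measures, and we do not treat Rule 122 or initial densities with $4p^3+p^2\ge1$.
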